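\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,fullpage}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left(#1\right)}}
\newcommand{\occ}[2]{\ensuremath{\mathrm{occ}\!\left(#1,#2\right)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Simple Proof of the Optimal Bounds for\\Adaptive Prefix Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is about adaptive prefix coding in constant worst-case time per
character.  Gagie's thesis proves, in joint work with Nekrich, that
$(H+1)n+o(n)$ bits then suffice for a string of length $n$ and empirical entropy
$H$ over an alphabet of size $\sigma=o(n/\log^3 n)$.  That proof relies on fusion
trees and on incrementally maintained canonical codes.  A later simplification
uses lookup tables instead, but applies only when $\sigma=o(n^{1/2}/\log n)$.  We
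give a short, self-contained proof of the full theorem, using only arrays and
counters.  It works whenever $\sigma=o(n)$, and we show that this condition
cannot be relaxed to $\sigma\le\epsilon n$.
\end{abstract}

\section{Introduction} \label{sec:introduction}

An adaptive prefix coder reads a string $s[1..n]$ once and sends each character
as its codeword in a prefix code.  The code may change from one character to the
next, but it may depend only on the characters already sent, so that the decoder
can make the same changes.  We write $\sigma$ for the size of the alphabet,
$\occ{a}{s}$ for the number of copies of $a$ in $s$, and
\[H=\sum_a\frac{\occ{a}{s}}{n}\log\frac{n}{\occ{a}{s}}\]
for the empirical entropy of $s$.  Logarithms are binary.

The earliest such coders, by Faller~\cite{Fal73}, Gallager~\cite{Gal78},
Knuth~\cite{Knu85} and Vitter~\cite{Vit87}, maintain a Huffman code and spend
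time proportional to the number of bits they send.  Gagie~\cite{Gag07} obtained
the bound $(H+1)n+o(n)$ by maintaining a Shannon code~\cite{Sha48} instead, and
Karpinski and Nekrich~\cite{KN09} made encoding take constant amortized time.
The leading result of Gagie's thesis~\cite[Theorem~2.6]{Gag09}, obtained with
Nekrich, makes both directions take constant worst-case time.  It is the theorem
we reprove here; we do not treat the thesis's results on sorting or on bounded
memory.

\begin{theorem}[Gagie and Nekrich, 2009] \label{thm:GN}
If $\sigma=o(n/\log^3 n)$, then there is an adaptive prefix coder that sends at
most $(H+1)n+o(n)$ bits and spends $\Oh{1}$ worst-case time per character on
both encoding and decoding.
\end{theorem}

We use their model: a unit-cost RAM with $\Omega(\log n)$-bit words, on which $n$
and $\sigma$ are known in advance and a word can be input or output in constant
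time.  As in the thesis, the decoder may look $\Oh{\log n}$ bits ahead.  It reads
0s beyond the end of the encoding.

The proof in the thesis keeps the alphabet sorted by frequency, represents a
canonical code~\cite{SK64} by two trees of Fredman and Willard's
dictionaries~\cite{FW93}, and updates several copies of these structures on a
staggered schedule.  Gagie and Nekrich's conference paper~\cite{GN09} reaches
$\sigma=o(n/\log^{5/2}n)$ with the same dictionaries and a matrix holding old and
new values.  Gagie~\cite{Gag22} (see also~\cite{Gag21}) later gave a much simpler
coder, which cuts the input into blocks and builds a Shannon code and a lookup
table once per block.  It is the closest predecessor of ours, but it does not
prove Theorem~\ref{thm:GN}, because it needs $\sigma=o(n^{1/2}/\log n)$.
Table~\ref{tab:bounds} compares these results.

\begin{table}[ht]
\centering
\caption{Coders that send $(H+1)n+o(n)$ bits in constant time per character.}
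\label{tab:bounds}
\medskip
\begin{tabular}{r|cc}
& Alphabet size & Decodes with\\
\hline \rule{0ex}{3ex}
This paper & $o(n)$ & lookup table\\[.5ex]
Gagie~\cite{Gag22} & $o(n^{1/2}/\log n)$ & lookup table\\[.5ex]
Gagie and Nekrich~\cite{GN09} & $o(n/\log^{5/2}n)$ & fusion trees\\[.5ex]
Gagie's thesis~\cite{Gag09} & $o(n/\log^3 n)$ & fusion trees
\end{tabular}
\end{table}

The restriction in~\cite{Gag22} is not an artifact of the analysis.  A block must
be long enough to pay for a table with at least $\sigma$ cells.  If
$\sigma=n^{0.9}$, say, and each block is a run of a new character, then a code
that is fixed during each block spends about $0.9\log n$ bits per character,
although $H$ is at most about $0.1\log n$.

Our idea is to leave a small part of the table empty and to let the characters
claim it during the block, one cell for every $t$ occurrences.  A character that
suddenly becomes frequent then earns shorter codewords without disturbing any
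other character.  This one rule also shortens the analysis.  Every codeword is
bounded in terms of its character's exact current frequency, so there is no delay
to account for and no special case for early occurrences.  We describe the coder
in Section~\ref{sec:algorithm} and finish the proof in
Section~\ref{sec:analysis}.  Section~\ref{sec:lower}, which the proof does not
need, concerns alphabets of linear size.

Several ingredients are borrowed.  Rebuilding a lookup table once per block comes
from~\cite{Gag22}, and the code we build is essentially Shannon's.  Reducing the
total length to a multinomial coefficient follows~\cite{Gag07,Gag09}.  Granting a
new codeword whenever a weight doubles is familiar from the coding theorem of
Kolmogorov complexity (see~\cite{LV08}), and acting only on every $t$th
occurrence resembles the quantization in~\cite{KN09}.  Hiding a delay by running
independent copies on interleaved subsequences is an idea of Weinberger and
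Ordentlich~\cite{WO02}.  No result from these works is used in our proof.

\section{Algorithm} \label{sec:algorithm}

Adding unused characters does not change $H$, so we assume the alphabet is
$\{0,\ldots,\sigma-1\}$ with $\sigma\ge2$ a power of 2.  Let $t\ge8$ be a power
of 2, to be chosen later, and let
\[N=t\sigma\qquad\text{and}\qquad m=(t-5)\sigma\,.\]
We keep the code in a table $T[0..N-1]$ of characters and read the input in
blocks of $m$ characters (the last may be shorter).  In this section we give a
\emph{basic coder} that pauses between blocks.  We remove the pauses in the proof
of Theorem~\ref{thm:main}.

A \emph{bucket} is a range $T[p..p+w-1]$ whose size $w$ is a power of 2 that
divides $p$.  Its \emph{codeword} is $p/w$, written with $\log(N/w)$ bits.  Thus,
a $(\log N)$-bit address lies in a bucket exactly when it starts with that
bucket's codeword.

Each character $a$ has a \emph{current bucket}, of size $w_a$, all of whose cells
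contain $a$.  These buckets are disjoint, so their codewords form a prefix code.
To encode $a$, we send the codeword of its current bucket.  To decode, we use the
next $\log N$ bits as an address in $T$, output the character $a$ stored there,
and advance by $\log(N/w_a)$ bits.

We allocate buckets from left to right with a pointer $f$.  To allocate one of
size $w$, we round $f$ up to a multiple of $w$, take the next $w$ cells, and move
$f$ past them.  This advances $f$ by less than $2w$, and by exactly $w$ if no
rounding is needed.

Let $c_a$ count the occurrences of $a$ so far, and let $d_a$ count those in the
present block.  The encoder and the decoder both follow two rules.

\begin{description}
\item[Rebuild] (before the $k$th block, $k\ge1$).  Reset $f$ and every $d_a$ to
0.  Let $w_a$ be the least of $1,2,4,\ldots$ such that $c_a<2kw_a$.  Taking the
characters $a$ in non-increasing order by $w_a$, allocate a current bucket of
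size $w_a$ and fill it with $a$.

\item[Update] (after each occurrence of $a$).  Increment $c_a$ and $d_a$.  If $t$
divides $d_a$, then
\begin{enumerate}
\item if $d_a/t$ is one of $1,2,4,\ldots$, allocate a new \emph{spare bucket} of
that size for $a$;
\item write $a$ in the next cell of its spare bucket;
\item if the spare bucket is now full and larger than $a$'s current bucket, make
it current.
\end{enumerate}
\end{description}

Notice that $a$'s spare bucket of size $v$ is allocated when $d_a=tv$ and is full
when $d_a=t(2v-1)$.  For example, suppose $\sigma=16$ and $t=8$, and the input
starts with a run of the character 0.  The first rebuild sets $T[a]=a$ for all
$a$.  The 8th occurrence of 0 fills $T[16]$, and the 16th and 24th fill
$T[18..19]$, at which point its codeword changes from 0000000 to 001001.

\begin{lemma} \label{lem:fit}
All the buckets allocated for a block fit in $T$.  A rebuild takes $\Oh{N}$ time,
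and encoding or decoding a character, with its update, takes $\Oh{1}$ worst-case
time.
\end{lemma}

\begin{proof}
In the $k$th rebuild, minimality gives $w_a=1$ or $kw_a\le c_a$, so
$w_a\le1+c_a/k$.  The sizes are non-increasing powers of 2, so no rounding is
needed.  Since $\sum_a c_a=(k-1)m$, the rebuild uses at most $\sigma+m$ cells.
The sizes of $a$'s spare buckets are distinct powers of 2, each at most $d_a/t$,
so they sum to at most $2d_a/t$.  Even with rounding, then, all the spare buckets
advance $f$ by at most $\sum_a4d_a/t\le4m/t<4\sigma$.  Hence $f<m+5\sigma=N$
throughout.

In a rebuild we find each $w_a$ by doubling, order the characters by counting
sort and fill the buckets, in $\Oh{N+\sum_aw_a}=\Oh{N}$ time.  If we store each
bucket's size together with its logarithm, then everything else takes a constant
number of array accesses, additions, comparisons, shifts and masks per character.
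\end{proof}

\begin{lemma} \label{lem:codeword}
On any input $x$, the basic coder's codeword for $x[i]$ has length at most
\[1+\log\frac{i}{\occ{x[i]}{x[1..i]}}+\log\frac{t}{t-5}
   +\log\left(1+\frac{2t^2\sigma}{i}\right).\]
\end{lemma}

\begin{proof}
Suppose $a=x[i]$ is in the $k$th block, and consider the moment just before we
encode it.  We have $c_a-d_a<2kw_a$, because the rebuild ensures this and $w_a$
never decreases during a block.  We also have $d_a<4tw_a$, because otherwise
$a$'s spare bucket of size $2w_a$ would already be full and its current bucket
would be at least that large.  Adding these inequalities between integers gives
\[\occ{a}{x[1..i]}=c_a+1\le(2k+4t)\,w_a\,.\]
Since $km\le i+m$ and $(2t+1)m\le2t^2\sigma$,
\[\frac{N}{w_a}
\le2\cdot\frac{N}{m}\cdot\frac{km+2tm}{\occ{a}{x[1..i]}}
\le2\cdot\frac{t}{t-5}\cdot\frac{i+2t^2\sigma}{\occ{a}{x[1..i]}}\,.\]
The codeword has length $\log(N/w_a)$, so the claim follows.
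\end{proof}

\section{Analysis} \label{sec:analysis}

It remains to sum the codewords' lengths and to remove the pauses.  We compare
the sum with an arbitrary distribution, which will let us apply the bound to
parts of $s$.

\begin{lemma} \label{lem:sum}
Let $x$ be a string of length at most $n$, and let $q$ be a probability
distribution on the alphabet that is positive on the characters of $x$.  The
basic coder encodes $x$ in at most
\[\sum_{i=1}^{|x|}\left(1+\log\frac{1}{q_{x[i]}}\right)
  +\Oh{n/t+t\sqrt{\sigma n}}\]
bits.
\end{lemma}

\begin{proof}
We sum the bound in Lemma~\ref{lem:codeword} over $i$.  For the second term,
\[\prod_{i=1}^{|x|}\frac{i}{\occ{x[i]}{x[1..i]}}
=\frac{|x|!}{\prod_a\occ{a}{x}!}
\le\prod_{i=1}^{|x|}\frac{1}{q_{x[i]}}\,,\]
because the middle expression times $\prod_iq_{x[i]}$ is one term in the
multinomial expansion of $(\sum_aq_a)^{|x|}=1$.  The third term is $\Oh{1/t}$ for
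each $i$.  Finally, $\log(1+y)\le2\log(1+\sqrt{y})\le3\sqrt{y}$ for $y\ge0$, so
the fourth term contributes at most
$3t\sqrt{2\sigma}\sum_{i\le n}i^{-1/2}=\Oh{t\sqrt{\sigma n}}$.
\end{proof}

We can now prove our result, which contains Theorem~\ref{thm:GN}.

\begin{theorem} \label{thm:main}
For $\sigma\le n$, there is an adaptive prefix coder that sends at most
$(H+1)n+\Oh{n^{3/4}\sigma^{1/4}}$ bits and spends $\Oh{1}$ worst-case time per
character on both encoding and decoding.  In particular, it sends at most
$(H+1)n+o(n)$ bits whenever $\sigma=o(n)$.
\end{theorem}

\begin{proof}
We run two independent copies of the basic coder.  One treats the odd-numbered
blocks of $s$ as its whole input, and the other does the same with the
even-numbered blocks.  While one copy processes a block, the other is idle and
performs its next rebuild.  Since $m\ge3N/8$, Lemma~\ref{lem:fit} shows that
$\Oh{1}$ steps of the rebuild per character finish it in time.

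We apply Lemma~\ref{lem:sum} to both copies with $q_a=\occ{a}{s}/n$.  Since
$\sum_{i=1}^n\log(1/q_{s[i]})=Hn$, together they send at most
\[(H+1)n+\Oh{n/t+t\sqrt{\sigma n}}\]
bits.  We take $t$ to be the least power of 2 that is at least
$\max(8,(n/\sigma)^{1/4})$.
\end{proof}

Like the coder in the thesis, ours must initialize its arrays.  The state after
the first rebuild is trivial: the counters are 0, $f=\sigma$, and $a$'s current
bucket is the single cell $T[a]=a$.  We can write this down in $\Oh{\sigma}$ time
before reading the input.  Alternatively, we can treat these as the default
values of unwritten entries, using the standard arrays that support creation,
access and testing whether an entry has been written, all in constant worst-case
time~\cite[Exercise~2.12]{AHU74}.

\section{Lower bound} \label{sec:lower}

Gagie and Nekrich~\cite{Gag09,GN09} showed that $(H+1)n-o(n)$ bits can be
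necessary, using an adversary who always picks a character with a longest
codeword.  The same adversary shows that our condition on $\sigma$ is the right
one, however much time is allowed.

\begin{theorem} \label{thm:lower}
For every $\epsilon>0$ there are $\delta>0$ and infinitely many pairs
$(n,\sigma)$ with $\sigma\le\epsilon n$ such that every adaptive prefix coder
sends at least $(H+1+\delta)n$ bits on some input.
\end{theorem}

\begin{proof}
Let $j=\lceil1/\epsilon\rceil$, $\sigma=2^\ell+1$ and $n=j\sigma+2^{\ell-1}$,
with $\ell\ge1$.  Every prefix code on $\sigma$ characters has a codeword of
length at least $\ell+1$, so the adversary forces $(\ell+1)n$ bits.  The
fractional part of $n/\sigma$ lies in $[1/3,1/2]$, so each character's frequency
differs from $n/\sigma$ by at least $1/3$.  The distribution of characters in $s$
is therefore at $L_1$ distance $\Delta\ge\sigma/(3n)\ge1/(3j+3)$ from uniform.
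Pinsker's inequality (see~\cite{CT06}) says that relative entropy is at least
half the squared $L_1$ distance, so $\log\sigma-H\ge\Delta^2/2\ge2\delta$ for
$\delta=1/(6j+6)^2$.  For large $\ell$ we have $\log\sigma\le\ell+\delta$ and,
hence, $\ell+1\ge H+1+\delta$.
\end{proof}

\section{Conclusions and Future Work} \label{sec:conclusions}

The proof comes down to the inequality $c_a<(2k+4t)w_a$, in which the rebuild
accounts for earlier blocks and the spare buckets account for the present one.
With it, we need no predecessor search, no list kept sorted by frequency, no
analysis of delayed frequencies and no Stirling's Formula.

The price lies in two quantities that Theorem~\ref{thm:GN} does not specify.
First, our coder uses $\Oh{t\sigma}$ words of memory, although any $t\to\infty$
with $t=o(\sqrt{n/\sigma})$ keeps the bound $(H+1)n+o(n)$.  Second, our $o(n)$
term is larger, except for nearly linear alphabets, than the
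$\Oh{\sigma\log^3n}$ term that arises in the thesis's analysis.  It would be
interesting to know whether an equally simple coder can reduce it to
$\sigma\log^{\mathcal{O}(1)}n$.

\end{document}
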